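\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{On Hamiltonian systems of positive reduced curvature and a converse to the theorems of Myers and Synge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\sl reduced curvature} of a fiberwise convex Hamiltonian on an energy level extends the sectional curvature of Riemannian Geometry. When it is positive, every orbit on the level has focal points (Myers) and, over an orientable manifold of even dimension, every closed orbit has positive Morse index (Synge). We prove the converse up to a perturbation: in any dimension, a fiberwise convex hypersurface around the zero section with these two properties is a $C^1$-limit of energy levels of positive reduced curvature. We deduce that every closed simply connected manifold of dimension at least five carries a Tonelli Hamiltonian whose reduced curvature form is positive definite on a level enclosing the zero section. Hence the analogs of Gromov's bound on Betti numbers, of the Lichnerowicz obstruction and of Bott's conjecture are all false for this curvature.
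\end{abstract}

\section{Introduction}

Manifolds and maps are of class $C^\infty$ unless we say otherwise. Throughout, $M$ is a closed connected manifold of dimension $d+1\ge2$.

{\bf 1.1 The reduced curvature of an energy level.} A closed hypersurface $\Sigma\subset T^*M$ will be called {\sl convex} if it is transversal to the fibers and meets each of them in a strongly convex hypersurface enclosing the origin. Equivalently, $\Sigma$ is the unit cosphere bundle of a Finsler metric, not necessarily reversible. A {\sl Tonelli Hamiltonian} is a function on $T^*M$ that is strongly convex and superlinear on the fibers.

Let $\Sigma$ be a regular level of a function $H$ which increases outwards. Let $\DD_\lambda$ be the image, in the symplectic space $T_\lambda\Sigma/\R\vec H$, of the vectors tangent to both $\Sigma$ and the fiber of $T^*M$. This is a Lagrangian subspace, and
$$
J_\lambda(t)=e^{-t\vec H}_*\DD_{e^{t\vec H}\lambda}
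$$
is the (reduced) {\sl Jacobi curve} of the orbit of $\lambda$. Its curvature is the {\sl reduced curvature} of $H$. In the terminology of Agrachev, Chtcherbakova and Zelenko \cite{ACZ}, it is the curvature of the reduction of the dynamical Lagrangian distribution $(\vec H,\Pi(M))$ by the first integral $H$. The orbits and their Jacobi curves depend only on $\Sigma$, up to parametrization.

\begin{defi}
A convex hypersurface is positively curved if it is a level of a Tonelli Hamiltonian whose reduced curvature form is positive definite at every point of this level.
\end{defi}

\begin{ex}{\rm If $H$ is the kinetic energy of a Riemannian or Finsler metric, then the reduced curvature form gives the sectional or flag curvatures. So metrics of positive curvature have positively curved cosphere bundles.} $\Box$
\end{ex}

{\bf 1.2 Obstructions to positive curvature.} The curvature of a Hamiltonian system was introduced by Agrachev and Gamkrelidze \cite{AG}, who proved comparison theorems for focal points. Much of Riemannian Geometry has been carried over to it. Negative reduced curvature implies hyperbolicity \cite{AC}, reduction does not decrease the curvature \cite{ACZ}, and Ricci bounds have their usual analytic consequences \cite{Oh,Asl}. It is natural to ask which of the topological consequences of positive curvature survive as well.

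Consider two properties of a convex hypersurface:
\begin{itemize}
\item[(F)] every orbit contains a pair of focal points;
\item[(I)] every closed orbit has positive Morse index as a closed Finsler geodesic.
\end{itemize}
By the arguments of Myers and Synge, positive curvature implies (F), and it implies (I) if $M$ is orientable of even dimension (Proposition \ref{nec} below). Versions of these arguments for magnetic systems and for weighted manifolds are given in \cite{As} and \cite{KW}. They restrict only the fundamental group and the orientability of $M$.

In the Riemannian case there are further obstructions; see the survey \cite{Zi}. The Betti numbers are bounded in terms of the dimension (Gromov \cite{Gr}), the $\hat A$-genus of a spin manifold vanishes (Lichnerowicz), and Bott's conjecture predicts that a simply connected $M$ is rationally elliptic. Examples are still found family by family, as with the recent metrics on $S^2\times S^2$ \cite{BH} and $S^3\times S^3$ \cite{GFL}. We know of no earlier construction of positively curved convex hypersurfaces with unbounded Betti numbers of $M$ in a fixed dimension.

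{\bf 1.3 Description of main results.} We prove that {\it every convex hypersurface with the properties} (F) {\it and} (I) {\it is a $C^1$-limit of positively curved ones} (Theorem \ref{main}). Note that (F) asks for focusing in just one direction somewhere along each orbit, and allows arbitrarily negative curvature in all other directions. The conclusion concerns all directions at all points.

We deduce that {\it $T^*M$ contains a positively curved convex hypersurface whenever $M$ has a Morse function without critical points of index one, in particular whenever $M$ is simply connected and $\dim M\ge5$} (Theorem \ref{top}). For orientable manifolds of even dimension at least six this gives a complete answer: such a hypersurface exists if and only if $M$ is simply connected.

Our Hamiltonians are in general not homogeneous. So we make no claim about the flag curvature of Finsler metrics in the arc length parameter (see Remark \ref{weight}). We also leave open the case of closed orbits of index zero that Synge's argument does not forbid.

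In section 2 we show that it suffices to produce one suitable segment on each orbit: a change of time then absorbs all the negative curvature elsewhere. In section 3 we create such segments on all the orbits of a flow box at once, without changing the passage map of the box. This requires many focal points, so closed orbits of low index are treated separately in section 4. The proofs are completed in section 5.

The oscillating perturbations are in the spirit of Nash \cite{Na}, and the covering by disjoint boxes adapts the topological towers of \cite{BC}. Lohkamp \cite{Lo} proved approximation theorems of a similar kind for negative Ricci curvature.

\section{Curvature and change of time}

{\bf 2.1 Monotone curves.} We recall some standard facts \cite{ACZ,Ag,ZL}. Let $\R^{2d}=\{z=(y,x)\}$, $\sigma=dy\wedge dx$ and $L=\{x=0\}$. The velocity $\dot J(t)$ of a curve of Lagrangian subspaces is the quadratic form $l(t)\mapsto\sigma(\dot l(t),l(t))$, where $l(t)\in J(t)$. We call the curve {\sl monotone} if its velocity is positive definite. The velocity of a Jacobi curve is the fiber Hessian of $H$, restricted to $T\Sigma$. So the Jacobi curves of a convex hypersurface are monotone.

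Where $J(t)\cap L=0$ we write $J(t)=\{y=S(t)x\}$. The velocity is then $\dot S$, and the curvature operator is
\begin{equation}\label{R}
R=\tfrac12\dot S^{-1}\dddot S-\tfrac34(\dot S^{-1}\ddot S)^2 .
\end{equation}
It is self-adjoint w.r.t. the velocity. Denote its least eigenvalue by $\kappa(t)$. The curvature form is positive definite if and only if $\kappa>0$. For a new parameter $\tau$ with $d\tau=u^{-2}dt$, formula (\ref{R}) gives the curvature operator
\begin{equation}\label{time}
u^4\Bigl(R+\frac{\ddot u}{u}\,\Id\Bigr).
\end{equation}

A Lagrangian complement to $\DD$ along an orbit turns the linearized flow into a linear Hamiltonian system which is strongly convex in the momenta. Its Legendre transform is the {\sl second variation}, a quadratic functional on normal fields along the projected curve. Another complement changes the integrand by a total derivative. In a suitable frame, unique up to a constant orthogonal transformation, the second variation is
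\begin{equation}\label{second}
\int\bigl(|\dot x|^2-\la R(t)x,x\ra\bigr)\,dt .
\end{equation}

The {\sl index} of a segment of a monotone curve is
$$
\mu[a,b]=\sum_{a<t<b}\dim\bigl(J(t)\cap J(a)\bigr).
$$
It equals the index of (\ref{second}) on $H^1_0[a,b]$. Therefore it is monotone under inclusion, and
\begin{equation}\label{add}
0\le\mu[a,c]-\mu[a,b]-\mu[b,c]\le d\qquad(a<b<c).
\end{equation}
It is lower semicontinuous w.r.t. the interval and w.r.t. uniform convergence of the coefficients of the second variation. It is locally constant when $J(a)\cap J(b)=0$. The Morse index of closed orbits is lower semicontinuous too.

\begin{proposition}\label{nec}
A positively curved hypersurface satisfies {\rm(F)}. If $M$ is orientable of even dimension, it also satisfies {\rm(I)}.
\end{proposition}

{\bf Proof.} Since $R$ is uniformly positive, (\ref{second}) takes negative values on $H^1_0$ of any long interval. Along a closed orbit the frame returns rotated by an orthogonal matrix. In the second case this matrix lies in $SO(d)$ with $d$ odd, so it has a fixed vector. This vector is a periodic field on which (\ref{second}) is negative. $\Box$

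\medskip
{\bf 2.2 Focusing segments.}

\begin{defi}
A segment of a monotone curve, or of an orbit, is focusing if $\int(\dot\phi^2-\kappa\phi^2)\,dt<0$ for some scalar function $\phi$ vanishing at its ends.
\end{defi}

By (\ref{time}), the integral is unchanged when we pass to the parameter $\tau$ and the function $\phi/u$. So the notion does not depend on the parametrization. It is stable under $C^3$-small perturbations of the curve.

\begin{proposition}\label{focus}
If every orbit of a convex hypersurface $\Sigma$ contains a focusing segment, then $\Sigma$ is positively curved.
\end{proposition}

{\bf Proof.} Let $E=\frac12(F^2-1)$, where $F$ is the positively homogeneous function of degree one equal to $1$ on $\Sigma$. For the flow of $\vec E$, the eigenvalue $\kappa$ is a continuous function on $\Sigma$.

Fix $\lambda\in\Sigma$ and put $\kappa_\lambda(t)=\kappa(e^{t\vec E}\lambda)$. Take a bounded open interval containing $0$ and a focusing segment. Its first Dirichlet eigenfunction $\phi>0$ satisfies $\ddot\phi+\kappa_\lambda\phi=3\eps\phi$ with $\eps>0$. Extended by zero, it satisfies $\ddot\phi+\kappa_\lambda\phi\ge3\eps\phi$ in the sense of distributions. Convolution with a narrow bump gives a smooth compactly supported $f\ge0$ with $f(0)>0$ and $\ddot f+\kappa_\lambda f\ge2\eps f$.

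Choose a bump $\chi\ge0$ on $\Sigma$ with $\chi(\lambda)>0$ such that $|\kappa(e^{t\vec E}w)-\kappa_\lambda(t)|\le\eps$ for $w\in{\rm supp}\,\chi$ and $t\in{\rm supp}\,f$. The nonnegative function
$$
u_\lambda=\int f(t)\,\chi\circ e^{-t\vec E}\,dt
$$
is positive at $\lambda$ and satisfies $\vec E^{\,2}u_\lambda+\kappa u_\lambda\ge\eps u_\lambda$ on $\Sigma$. A finite sum of such functions gives $u>0$ with
\begin{equation}\label{u}
\vec E^{\,2}u+\kappa u>0\quad\mbox{on }\Sigma .
\end{equation}

Extend $u$ to $T^*M$ and put $H_0=u^2E+CE^2$. On $\Sigma$ we have $\vec H_0=u^2\vec E$, so the reduced curvature is positive by (\ref{time}). For large $C$ the function $H_0$ is strongly convex on the fibers of a collar of $\Sigma$.

To extend it, take a regularized maximum of $H_0$, $c(|p|^2-C_1)$ and $C_2(E-c)$, where $|p|$ is a Riemannian norm and $|p|^2<C_1$ on the collar. The last two functions are negative on $\Sigma$. For small $c>0$ and large $C_2$ they exceed $H_0$ on the inner and the outer boundary of the collar respectively, and the last one is inactive near the zero section. The result is a Tonelli Hamiltonian equal to $H_0$ near its level $\Sigma$. $\Box$

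\begin{remark}\label{weight}{\rm With $u=e^\psi$, inequality (\ref{u}) says that the flag curvature plus $\ddot\psi+\dot\psi^2$ is positive. For a Riemannian metric and a function $\psi$ on $M$, this is positivity of a weighted sectional curvature from \cite{KW}. Here the weight depends on the direction too.} $\Box$
\end{remark}

{\bf 2.3 Thin perturbations.} We shall use Darboux coordinates $(t,E,z)$, with symplectic form $dE\wedge dt+dy\wedge dx$, in which $\Sigma=\{E+h(t,z)=0\}$ and $E$ increases outwards. The orbits are the solutions of $\dot z=\vec h(t,z)$. The reduced tangent space is identified with $T\Sigma\cap\ker dt$, and so with the $z$-space.

Consider a sequence of functions $G(t,z)$ supported in a fixed compact part of the chart, and put $\Sigma_G=\{E+h+G=0\}$. We call the sequence {\sl thin} if $G_{zz}$ stays bounded, while $G$, $dG$, $G_{tt}$, $G_{tz}$ and $dh|_{{\rm supp}\,G}$ tend to zero uniformly. Then $\Sigma_G\to\Sigma$ in $C^1$. The distribution $\DD_G$ of $\Sigma_G$ is determined by the tangent hyperplane, so it is a fixed smooth function of $(t,z,G,dG)$.

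\begin{lemma}\label{thin}
Let $P_\Sigma$ be the fiber Hessian of $E+h$, regarded as a form on $\DD$. If the sequence $G$ is thin and the forms $P_\Sigma+G_{zz}|_{\DD}$ are uniformly positive definite, then $\Sigma_G$ is eventually convex.
\end{lemma}

{\bf Proof.} By the chain rule, the fiber Hessian of $G$ on a vertical vector $v$ is $G_{zz}(dz(v),dz(v))+o(|v|^2)$. If $v$ is tangent to $\Sigma_G$ at a point of the support of $G$, its image in $\DD_G$ is $dz(v)+o(|v|)$. So the fibers of $\Sigma_G$ have positive second fundamental form. They are embedded spheres, $C^1$-close to the fibers of $\Sigma$. $\Box$

\section{Focal points and shears}

We work first with curves in the Lagrange Grassmannian and then pass to hypersurfaces.

{\bf 3.1 Patterns for a monotone curve.} The {\sl shear} by a symmetric matrix $a(t)$ is the map $(y,x)\mapsto(y+a(t)x,x)$. It replaces $S$ by $S+a$. The velocity of the sheared curve, pulled back to $J(t)$, is
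\begin{equation}\label{shear}
\dot J(t)+\la\dot a(t)x,x\ra\big|_{J(t)} .
\end{equation}

\begin{defi}
Let $J$ be a monotone curve on $[a,b]$. A pattern for $J$ consists of linear Darboux coordinates and a function $\Phi(t,x)$, which is $\Z^d$-periodic in $x$ and vanishes for $t$ near $a$ and $b$, such that for every $\xi\in\R^d$ the shear $J^\xi$ of $J$ by $\Phi_{xx}(t,\xi)$ is monotone.
\end{defi}

Put $m=5d+1$. We call $J$ {\sl rich} if there are $t_0\in(a,b)$ and $m$ disjoint closed intervals in $(t_0,b)$ with the following property. Each interval contains exactly $d$ times focal to $t_0$; these are interior points of multiplicity one; and the $d$ corresponding lines $J(t)\cap J(t_0)$ span $J(t_0)$.

\begin{theorem}\label{pattern}
A rich curve has a pattern for which every curve $J^\xi$ contains a focusing segment.
\end{theorem}

Choose coordinates with $J(t_0)=L$. Let $I$ be one of the $m$ intervals and let $t_1<\dots<t_d$ be its focal times. Write $S=YX^{-1}$ for a smooth frame $(Y,X)$ of $J$. By monotonicity $\det X$ has a simple zero at $t_j$. Hence, with $s=t-t_j$,
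$$
S=-\frac{v_jv_j^T}{s}+\mbox{smooth},\qquad \dot S=\frac{v_jv_j^T}{s^2}+P_j(s),
$$
where $P_j$ is smooth and $(v_j,0)$ spans $J(t_j)\cap L$. The vectors $v_j$ form a basis. The matrix $P_j(0)$ is positive on $v_j^\perp$, because $(Sx,x)$ is a smooth section of $J$ for $x\perp v_j$.

The next lemma makes $I$ focusing by slowing the curve down everywhere and speeding it up only very near the poles.

\begin{lemma}\label{target}
There is $\gamma>0$ with the following property. For every small $\delta>0$ there are smooth functions $\beta_j=O(\delta^{-1})$, supported in $|t-t_j|\le\delta$, and a smooth symmetric matrix function $A$ on $I$ such that
\begin{equation}\label{A}
\gamma\,\Id\le A\le\gamma^{-1}\Id,\qquad A\le(1-\gamma)\dot S,
\end{equation}
and the shear of $J$ by a primitive of $\sum_j\beta_jv_jv_j^T-A$ is monotone and focusing on $I$.
\end{lemma}

{\bf Proof.} Consider the matrix Pick function
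$$
S_*(\tau)=\tau\,\Id-\sum_{j=1}^d\frac{v_jv_j^T}{\tau-j}.
$$
It defines a smooth curve, which is monotone also at the poles by (\ref{shear}). Away from the poles, (\ref{R}) and the formula for a Schur complement give, as in L\"owner's theory,
$$
\tfrac13\la\dot S_*R\eta,\eta\ra=\min_{\xi\in\R^d}\Bigl\{|\xi|^2+\sum_j\Bigl(\frac{\la v_j,\xi\ra}{\tau-j}-\frac{\la v_j,\eta\ra}{(\tau-j)^2}\Bigr)^2\Bigr\}.
$$
This is positive for $\eta\ne0$, since the $v_j$ form a basis. So the test function $1-|\tau|/T$ shows that $[-T,T]$ is focusing for some $T>d+1$. We shall find $\eps>0$ and an increasing diffeomorphism $\tau:I\to[-T,T]$ such that $\widetilde S(t)=\eps S_*(\tau(t))$ is the required shear. The factor $\eps$ does not affect the curvature.

Choose $K,s_0,\gamma_0>0$ such that $Ks_0^2\le\frac12$ and $P_j+Kv_jv_j^T\ge2\gamma_0\Id$ for $|s|\le s_0$. We may assume that the intervals $|t-t_j|\le s_0$ are disjoint and interior to $I$. Let $\theta$ be odd, nondecreasing and equal to $1$ on $[1,\infty)$. Put
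$$
c=\frac1{s_0}+Ks_0,\qquad w(s)=\frac1s+Ks-c\,\theta(s/\delta),\qquad \beta_j=\frac c\delta\,\theta'(s/\delta).
$$
Then $w(\pm s_0)=0$ and $-\dot w=s^{-2}-K+\beta_j\ge\frac12s^{-2}$. Also $\frac14\le sw\le2$ for $|s|\le s_0/2$.

Let $0<\eps\ll\rho\ll1$. Near $t_j$ define $\tau=j+\eps/w(s)$, on the interval where $|\tau-j|\le\rho$. This interval contains $|s|\le s_0/2$. There $\dot\tau/\eps$ lies between two positive constants independent of $\delta$ and $\eps$. On the rest of the interval, $\tau$ does not depend on $\delta$, and $\eps\dot\tau=(\tau-j)^2|\dot w|\le4\rho^2/s_0^2$.

Put $A=\dot S-\dot{\widetilde S}+\sum_j\beta_jv_jv_j^T$. On the interval just considered $\widetilde S-S$ is smooth, and
$$
A=P_j+Kv_jv_j^T-\eps\dot\tau P_*,\qquad \dot S-A=(s^{-2}-K)v_jv_j^T+\eps\dot\tau P_*,
$$
where $P_*=\dot S_*-v_jv_j^T/(\tau-j)^2$ is bounded and $P_*\ge\Id$. For fixed small $\rho$ and $\eps$ these formulas give (\ref{A}), uniformly in $\delta$.

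On each of the remaining $d+1$ subintervals of $I$ we need only $\dot\tau>0$ and $\eps\dot\tau\,\dot S_*(\tau)<\dot S$. This is an upper bound on $\dot\tau$, and it holds at the junctions. Since $\tau$ stays $\rho$ away from the poles, it also holds whenever $\dot\tau\le c(\rho)/\eps$, for some $c(\rho)>0$. The lengths of these subintervals are bounded below, and the required increments of $\tau$ are bounded above. So for small $\eps$ we can extend $\tau$, independently of $\delta$, by letting $\dot\tau$ fall quickly away from each junction. $\Box$

\medskip
{\bf Proof of Theorem \ref{pattern}.} Let $N$ be large and $\delta=N^{-2}$. The implied constants below do not depend on $N$.

Fix $I$. On a compact set of positive definite matrices one can write $A=\sum c_l(A)\,\theta_l\theta_l^T$, with finitely many fixed vectors $\theta_l\neq0$ and smooth $c_l\ge0$ (see \cite{Na}). Let $0\le\zeta\le1$ be supported inside $I$ and equal to $1$ on a focusing subsegment of the curve from Lemma \ref{target}. Adjoining the $v_j$ to the $\theta_l$, we write
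$$
\sum_j\beta_jv_jv_j^T-\zeta A=\sum_lb_l(t)\,\theta_l\theta_l^T,
$$
where each $b_l$ is either some $\beta_j$ or some $-\zeta c_l(A)$. Since $\int|b_l|=O(1)$, there are functions $a_l$, compactly supported in $(a,b)$, with $\dot a_l=b_l+e_l$, where $e_l=O(\delta^{-1})$ is supported in $|t-t_0|\le\delta$.

Take a $1$-periodic function $f$ with $|f|,|f'|\le1$, $f''\le1$ and $f''=O(N)$, such that $f''=1$ outside the $1/N$-neighborhood of $\Z$. Take $0\le\chi\le1$, supported in $(0,1)^d$ and equal to $1$ on $[1/N,1-1/N]^d$, with derivatives of order $k$ of size $O(N^k)$. Put
$$
\Phi_I(t,x)=N^{-8}\chi(x)\sum_la_l(t)\,f\bigl(N^4\la\theta_l,x\ra\bigr),\qquad x\in[0,1]^d,
$$
and extend it periodically. Then
\begin{equation}\label{hess}
\partial_t(\Phi_I)_{xx}=\chi\sum_l(b_l+e_l)\,f''\bigl(N^4\la\theta_l,x\ra\bigr)\,\theta_l\theta_l^T+O(N^{-1}).
\end{equation}
We shall take $\Phi(t,x)=\sum_I\Phi_I(t,x-x_I)$ for suitable translations $x_I\in\R^d/\Z^d$.

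{\bf a)} Every $J^\xi$ is monotone, whatever the translations. By (\ref{A}), the terms $-\zeta c_l(A)$ in (\ref{hess}) contribute at least $-A\ge-(1-\gamma)\dot J$ to (\ref{shear}). Such terms of different intervals $I$ are active at different times.

The linear form $\la v_j,x\ra=\sigma((v_j,0),\cdot)$ vanishes on $J(t_j)$. So it is $O(\delta)$ on $J(t)$ for $t$ in the support of $\beta_j$, and the term $\beta_j$ contributes $O(\delta^{-1}N\delta^2)=O(N^{-1})$. The same estimate holds for the terms $e_l$, because $x$ vanishes on $J(t_0)$. Thus the velocity is at least $\gamma\dot J-O(N^{-1})>0$.

{\bf b)} Let $Z_I\subset\R^d/\Z^d$ be the set where $\chi$ is not locally equal to $1$ or some $f''(N^4\la\theta_l,x\ra)$ differs from $1$. Suppose that $\xi\notin x_I+Z_I$. Where $\zeta=1$, the curve $J^\xi$ differs from the curve of Lemma \ref{target} by a constant shear, since the other summands of $\Phi$ do not depend on $t\in I$. So $J^\xi$ has a focusing segment. It remains to make the intersection of the $m$ sets $x_I+Z_I$ empty.

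The set $Z_I$ is covered by the $1/N$-neighborhood of the boundary of the cube and by $O(N^4)$ slabs of width $O(N^{-5})$. So its $N^{-5}$-neighborhood has measure $O(N^{-1})$. Take an $N^{-5}$-dense set of $O(N^{5d})$ points in the torus, and choose the $x_I$ independently and uniformly. The probability that one of these points lies in all $m$ translated neighborhoods is $O(N^{5d-m})=O(N^{-1})$. Hence the required translations exist. $\Box$

\medskip
By (\ref{add}) there is a number $\mu_0\ge6d$, depending only on $d$, such that any segment of index at least $\mu_0$ contains in its interior $d+1$ disjoint closed segments of index at least $md$.

\begin{lemma}\label{rich}
Let $J$ be a monotone curve with $\mu[a,b]\ge\mu_0$. Then there are disjoint closed intervals $I_0,\dots,I_d\subset(a,b)$, rich curves $J_i$ on $I_i$, and a pattern for $J$ such that every $J^\xi$ coincides with $J_i$ on $I_i$ for some $i$.
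\end{lemma}

{\bf Proof.} Choose the $I_i$ so that the interior of each contains a time $t_0$ followed by at least $md$ times focal to it, counted with multiplicity. The Lagrangian subspaces meeting $J(t_0)$ in dimension at least two form a set of codimension three. So an arbitrarily small perturbation near the focal times makes them simple, and it preserves their total multiplicity. Next, near each simple focal time, apply symplectic maps close to the identity which preserve $J(t_0)$. This keeps the focal times and can put the lines $J(t)\cap J(t_0)$ in general position. We obtain rich curves $J_i$.

Take coordinates in which $L$ is transversal to $J$ at all the original focal times. Then $J_i$ is the shear of $J$ by an arbitrarily $C^\infty$-small matrix $a_i(t)$, supported inside $I_i$. The $d+1$ open cubes $\frac i{d+1}(1,\dots,1)+(0,1)^d$ cover the torus. Take cut-off functions $\chi_i$ in them such that the interiors of the sets $\{\chi_i=1\}$ still cover. The sum of the periodic extensions of $\frac12\chi_i(x)\la a_i(t)x,x\ra$ is the required pattern. $\Box$

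\medskip
{\bf 3.2 Realization in a flow box.} An embedded segment of an orbit has a Darboux chart as in subsection 2.3 with $h=0$. We call $[a,b]\times U\subset\Sigma$, where $U\subset\R^{2d}$ is open, a {\sl flow box}. Its orbits are the lines $z={\rm const}$, with Jacobi curves $J_z(t)=\DD(t,z)$.

A {\sl transparent modification} in this box is a convex hypersurface $\Sigma_G$, where $G$ is compactly supported in $(a,b)\times U$ and its Hamiltonian flow $\psi_t$ satisfies $\psi_a=\psi_b={\rm id}$. Every orbit then leaves the box at the same point as before. The coordinates $(t,E+G,\psi_t^{-1}z)$ give a flow box for $\Sigma_G$, so such modifications can be composed.

\begin{lemma}\label{realize}
Let $\Phi$ be a pattern for a curve $J$ and let $\eps>0$. There is $\eta>0$ with the following property. Suppose that all Jacobi curves of a flow box $[a,b]\times U$ are $\eta$-close to $J$ in $C^3$, and let $C\subset U$ be compact. Then there are arbitrarily $C^1$-small transparent modifications after which the Jacobi curve of each orbit entering through $C$ is $\eps$-close in $C^3$ to some $J^\xi$.
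\end{lemma}

{\bf Proof.} Let $0\le\chi\le1$ have compact support in $U$ and equal $1$ near $C$. For large $n$ put
$$
g(t,y,X)=n^{-2}\chi(y,X)\,\Phi(t,nX).
$$
A derivative of $g$ which contains $k$ differentiations in $X$ is $O(n^{k-2})$. In particular $g_{yX}$ is small. So the equations
$$
Y=y+g_X(t,y,X),\qquad x=X+g_y(t,y,X)
$$
define a compactly supported symplectic isotopy $\psi_t:(Y,X)\mapsto(y,x)$, equal to the identity for $t$ near $a$ and $b$. By the Hamilton--Jacobi equation its Hamiltonian is $G(t,y,x)=g_t(t,y,X)$.

As a function of $(t,y,x)$, the difference $X-x$ has first derivatives $O(n^{-1})$ and bounded second derivatives. It follows that $G$ is thin and that
$$
G_{zz}=\chi\,\la\Phi_{txx}(t,nX)\,dx,dx\ra+O(n^{-1}).
$$
If $J_z$ is replaced by $J$, the form in Lemma \ref{thin} is, up to $O(n^{-1})$, a convex combination of the velocities of $J$ and $J^{nX}$. Hence $\Sigma_G$ is convex for small $\eta$ and large $n$.

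The new Jacobi curve through $Z=(Y,X)\in C$ is $(d_Z\psi_t)^{-1}\DD_G(t,\psi_tZ)$. The coordinate $X$ is constant along this orbit, so differentiation in $t$ produces no factors of $n$. Therefore, up to $O(n^{-1})$ in $C^3[a,b]$, the curve $\DD_G(t,\psi_tZ)$ equals $J_Z(t)$, and $(d_Z\psi_t)^{-1}$ is the shear by $\Phi_{xx}(t,nX)$. So $\xi=nX$ works. $\Box$

\begin{corollary}\label{box}
Suppose that the segment $[a,b]\times\{z_0\}$ of a flow box has index at least $\mu_0$. Then $z_0$ has a neighborhood $U_0$ with the following property. For any open $U\subset U_0$ and any compact $C\subset U$ there are arbitrarily $C^1$-small transparent modifications in $[a,b]\times U$ after which every orbit entering through $C$ has a focusing segment in the box.
\end{corollary}

{\bf Proof.} Apply Lemma \ref{rich} to $J_{z_0}$, and Theorem \ref{pattern} to each $J_i$. Since the torus is compact, there is $\eps>0$ such that every curve $\eps$-close to some $J_i^\xi$ has a focusing segment. Let $\eta$ serve in Lemma \ref{realize} for this $\eps$ and all $i$.

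Now use Lemma \ref{realize} for the pattern of Lemma \ref{rich}, with accuracy $\eta/2$. This determines $U_0$. After that modification, $C$ is the union of the compact sets $C_i$ of points whose Jacobi curves are $\eta/2$-close to $J_i$ on $I_i$. Apply Lemma \ref{realize} once more in each of the disjoint boxes $I_i\times U_i$, where $U_i\subset U$ is a small neighborhood of $C_i$. $\Box$

\section{Curvature along closed orbits}

{\bf 4.1 Periodic quadratic forms.} Let $O$ be the orthogonal map $e_1\mapsto e_2\mapsto\dots\mapsto e_d\mapsto\pm e_1$. The two signs give the two vector bundles of rank $d$ over the circle. All coordinates of a complex eigenvector of $O$ are nonzero.

A {\sl periodic form} is a functional $Q(x)=\int\ell_t(x,\dot x)\,dt$, where the quadratic form $\ell_t$ is positive definite in $\dot x$ and $\ell_{t+1}(Ox,O\dot x)=\ell_t(x,\dot x)$. Its {\sl Morse index} $\iota$ is the index of the integral over one period on fields with $x(t+1)=Ox(t)$. We call $Q$ {\sl nondegenerate} if it has no kernel there, that is, if its Poincar\'e map has no eigenvalue $1$. The Poincar\'e map is hyperbolic if and only if the Hermitian extension of $Q$ to fields with $x(t+1)=\omega Ox(t)$ is nondegenerate for all $|\omega|=1$.

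Put $\nu=\max_a\mu[a,a+1]$. Fields vanishing at $a$ have codimension $d$, so
\begin{equation}\label{nu}
\iota-d\le\mu[a,a+1]\le\nu\le\iota\qquad\mbox{for every }a .
\end{equation}

\begin{lemma}\label{forms}
Let $Q_0$ be a nondegenerate periodic form with $\iota\ge1$. There is a smooth path $Q_s$, $0\le s\le1$, of nondegenerate periodic forms such that:

{\bf a)} if $\nu(Q_0)=0$, then the integrand of $Q_s$ is not greater than that of $Q_0$, and $\nu(Q_1)\ge1$;

{\bf b)} if $\nu(Q_0)\ge1$, then $\nu(Q_s)\ge\nu(Q_0)$ for all $s$, and $Q_1$ is hyperbolic and has positive curvature.
\end{lemma}

{\bf Proof.} We first allow point terms $\la Kx(t'),x(t')\ra$, repeated periodically. At the end we replace them by averages over short intervals. This changes the forms arbitrarily little in the $H^1$-norm, so it preserves nondegeneracy, hyperbolicity and lower bounds on indices.

If a form is nondegenerate on $H^1_0[0,1]$, the space of periodic fields splits orthogonally into $H^1_0[0,1]$ and a copy of $\R^d$, parametrized by $x(0)$. We call the form $B$ on the second summand the {\sl boundary form}. A point term at $0$ is simply added to $B$.

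{\bf a)} If $Q_0$ is degenerate on $H^1_0[0,1]$, subtract a small multiple of $\int|x|^2$. Otherwise $B$ is nondegenerate and $B(e,e)<0$ for some $e$. Subtract $K\,B(e,x(0))^2$, with $K$ increasing from zero. The boundary form stays nondegenerate, and $\mu[-\frac12,\frac12]\ge1$ for large $K$.

{\bf b)} We may assume that $\mu[0,1]=\nu$. Take Jacobi fields $\xi_1,\dots,\xi_\nu$ with $\xi_k(0)=\xi_k(t_k)=0$ and $0<t_k<1$, independent when the $t_k$ coincide. Extend $\xi_k$ by zero beyond $t_k$. Integration by parts gives
$$
Q_0(\xi_k,x)=\alpha_k(x(t_k)),\qquad x\in H^1_0[0,1],
$$
with covectors $\alpha_k$, and these $\nu$ functionals are independent. Taking $t_j\le t_k$ we see that $Q_0(\xi_k,\xi_j)=0$. So the $\xi_k$, together with $\nu$ fields dual to the functionals, span a subspace of signature $(\nu,\nu)$. Since the index on $H^1_0$ is $\nu$, the form is nonnegative on the orthogonal complement of this subspace. Hence it is nonnegative on the common kernel of the functionals.

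Add a small multiple of $\int|x|^2$. The indices do not change, and the form becomes positive definite on this common kernel. So it is nondegenerate on $H^1_0$. Let $B_0$ be its boundary form, which is nondegenerate of index $\iota-\nu$. Now perform three deformations:
\begin{itemize}
\item subtract $K\sum_k\alpha_k(x(t_k))^2$, with $K$ increasing from zero to a large value;
\item deform the integral part linearly to $\int|\dot x|^2$;
\item move the pairs $(t_k,\alpha_k)$, keeping the functionals independent, until the $t_k$ are distinct and $\alpha_k(x)=\pm x_1$.
\end{itemize}
On $H^1_0$, each of these forms is positive definite on a subspace of codimension $\nu$. If the final $K$ is large, each is also negative definite on a subspace of dimension $\nu$. So each is nondegenerate of index $\nu$ on $H^1_0$, and the boundary forms vary continuously.

With one more point term at $0$, the last form becomes
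\begin{equation}\label{model}
\int|\dot x|^2\,dt-K\sum_{k=1}^{\nu}|x_1(t_k)|^2-K\sum_{j=1}^{\iota-\nu}|x_j(0)|^2 .
\end{equation}
Consider it on fields with $x(t+1)=\omega Ox(t)$. It is positive definite on the subspace of codimension $\iota$ where the point terms vanish. Indeed, a nonzero constant field is an eigenvector of $O$, so it has $x_1\ne0$, and $\nu\ge1$. For large $K$ the form is negative definite on a subspace of dimension $\iota$, for all $|\omega|=1$. So (\ref{model}) is hyperbolic of Morse index $\iota$.

Its boundary form therefore has the signature of $B_0$, and can be joined to $B_0$ by a path of nondegenerate forms. Add point terms at $0$ along our deformation so that the boundary forms follow this path. We obtain a path of nondegenerate periodic forms from $Q_0$ to (\ref{model}), with $\mu[0,1]=\nu$ throughout. Finally, average the point terms and subtract a small multiple of $\int|x|^2$. The resulting form is (\ref{second}) with $R>0$. $\Box$

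\medskip
{\bf 4.2 Modification near a closed orbit.} Let $\gamma$ be a prime closed orbit. The isotropic neighborhood theorem \cite{We} gives coordinates as in subsection 2.3, with $(t,E,y,x)\sim(t+1,E,Oy,Ox)$, in which $\gamma=\{E=z=0\}$ and $\DD=L$ along $\gamma$. Here $h=h^0+O(|z|^3)$, and the quadratic Hamiltonian $h^0$ corresponds to the second variation $Q_0$ of $\gamma$. We write $\nu(\gamma)=\nu(Q_0)$.

\begin{lemma}\label{tube}
Let $Q_s$, $0\le s\le 1$, be a smooth path of nondegenerate periodic forms starting at $Q_0$. For small $r>0$ there are convex hypersurfaces, equal to $\Sigma$ outside the tube $|z|\le r$ and converging to $\Sigma$ in $C^1$ as $r\to0$, with the following properties.

{\bf a)} The curve $\gamma$ remains an orbit, and its second variation is $Q_1$.

{\bf b)} Fix $k$. As $r\to0$, an orbit through a point of the tube follows $\gamma$ for $k$ turns before and after this point. During these turns the coefficients of its second variation are uniformly $o(1)$-close to those of a single form $Q_s$.

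{\bf c)} No orbit through the tube, other than $\gamma$, closes up after one turn.
\end{lemma}

{\bf Proof.} Let $h^s$ be the Hamiltonian of $Q_s$. Let $\theta:\R\to[0,1]$ equal $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put
$$
s(z)=\theta(\log|z|/\log r),\qquad G=h^{s(z)}-h^0 .
$$
Since $|z||ds|+|z|^2|d^2s|\to0$ uniformly, $G$ is thin. For $|z|=O(r)$ we have
$$
(h+G)_z=h^s_z+o(|z|),\qquad (h+G)_{zz}=h^s_{zz}+o(1),\qquad s=s(z).
$$
The form in Lemma \ref{thin} is $h^s_{yy}+o(1)$, so $\Sigma_G$ is convex. Statement a) is clear.

During $k$ turns $|z|$ changes by a bounded factor, so $s(z)$ changes by $o(1)$. Along the orbit, $(z,G,dG)$ and its time derivative tend to zero, so $\DD_G$ is $C^1$-close to $L$. This proves b). The return map is $z\mapsto P_{s(z)}z+o(|z|)$, where $P_s$ is the Poincar\'e map of $Q_s$. The maps $P_s-\Id$ are uniformly invertible, which proves c). $\Box$

\medskip
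We shall use the fact that an arbitrarily $C^\infty$-small perturbation of a compact energy level makes all its closed orbits, including the iterates, nondegenerate \cite{Ro}. There are then finitely many closed orbits of bounded length.

\begin{proposition}\label{closed}
Let $\Sigma$ satisfy {\rm(F)} and {\rm(I)}, and let $k\ge1$. Arbitrarily $C^1$-close to $\Sigma$ there is a convex hypersurface satisfying {\rm(F)} which has only finitely many prime closed orbits with $\nu<k$, each of them hyperbolic and containing a focusing segment.
\end{proposition}

A segment of a closed orbit is allowed to make several turns.

{\bf Proof.} Measure lengths in a fixed Riemannian metric on $T^*M$. By compactness and semicontinuity, (F) gives $T$ such that
\begin{equation}\label{T}
\mbox{every orbit segment of length $T$ has index at least $1$.}
\end{equation}
By (\ref{add}), prime closed orbits with $\nu<j$ are shorter than $jT$.

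Condition (\ref{T}) survives $C^\infty$-small perturbations. Under such perturbations closed orbits of bounded length subconverge to closed orbits, possibly iterated, and neither $\iota$ nor $\nu$ can increase in the limit. Hence, in the presence of (\ref{T}), each of the following properties also survives:
\begin{itemize}
\item property (I);
\item all prime closed orbits with $\nu=0$ are longer than a given number;
\item the prime closed orbits with $\nu<j$ are finite in number, hyperbolic, and contain focusing segments.
\end{itemize}
For the last one we use that all iterates of a hyperbolic orbit are nondegenerate.

{\bf a)} We first remove the orbits with $\nu=0$. Suppose that all of them are longer than some $P>0$. Make the closed orbits nondegenerate. Apply Lemmas \ref{forms}\,a) and \ref{tube} in thin disjoint tubes around the finitely many prime orbits with $\nu=0$. These orbits now have $\nu\ge1$. Since the integrands have not increased, Lemma \ref{tube}\,b) shows that (\ref{T}) still holds, with the same $T$.

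Any prime closed orbit which now has $\nu=0$ meets a tube and is shorter than $T$. So it is close to an iterate of the central orbit, of order at least two. It is therefore longer than $3P/2$. Its Morse index is positive, because all the forms $Q_s$, and hence their iterates, have positive Morse index. Thus (I) is preserved and $P$ is replaced by $3P/2$. After finitely many steps $P>T$, and no orbits with $\nu=0$ remain. This proves the statement for $k=1$.

{\bf b)} Suppose that the statement holds for $j\ge1$. Make the closed orbits nondegenerate. Apply Lemmas \ref{forms}\,b) and \ref{tube} around the finitely many prime orbits with $\nu=j$, in thin disjoint tubes which avoid the orbits with $\nu<j$. The central orbits become hyperbolic with positive curvature, so their long segments are focusing.

Every orbit meeting a tube has focal points, so (F) is preserved. A prime closed orbit which meets a tube and is not central follows the central orbit for at least two turns within its period. By (\ref{add}) and Lemma \ref{tube}\,b) it has $\nu\ge2j\ge j+1$. The other orbits are unchanged. So the statement holds for $j+1$. $\Box$

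\section{Energy levels of positive curvature}

{\bf 5.1 The converse theorem.}

\begin{theorem}\label{main}
Every convex hypersurface in $T^*M$ satisfying {\rm(F)} and {\rm(I)} is a $C^1$-limit of positively curved convex hypersurfaces.
\end{theorem}

{\bf Proof.} Put $k=12d+5^{2d}$. By Proposition \ref{closed} we may assume that (F) holds and that the prime closed orbits with $\nu<2k\mu_0+d$ are finite in number, hyperbolic, and contain focusing segments. Let $\Gamma$ be their union. By hyperbolicity, some open neighborhood of $\Gamma$ contains no other entire orbit. Its compact complement $\mathcal K\subset\Sigma$ thus meets every orbit outside $\Gamma$. We shall intercept all these orbits by disjoint boxes to which Corollary \ref{box} applies.

{\bf a)} By (\ref{T}) and (\ref{nu}), each $\lambda\in\mathcal K$ is the initial point of an embedded orbit segment of index at least $2k\mu_0$. Starting from $\lambda$, mark on it $k$ consecutive closed segments, called {\sl windows}, with $\mu_0\le\mu<\mu_0+d$. Separate them by short gaps of index zero, and make the two ends of each window and each gap non-focal to each other. By (\ref{add}) there is room for all the windows, and the segment which they span has index less than
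\begin{equation}\label{span}
k(\mu_0+3d)\le2(k-1)\mu_0 .
\end{equation}

Take a flow box along the spanned segment, disjoint from $\Gamma$. We call it a {\sl chart}. Make its cross-section $U$ so small that these index bounds hold over all $z\in U$, and that Corollary \ref{box} applies to every window with $U_0=U$. By compactness there are finitely many charts, with closed balls $D_1,D_2,\dots$ in their cross-sections, such that every orbit outside $\Gamma$ passes through some $D_i$.

By a {\sl block} we mean the product of a window and a closed ball in the cross-section of one of these charts. Its {\sl side} is the product of the window and the boundary sphere.

{\bf b)} Given finitely many blocks, we can enlarge their radii arbitrarily little so that no orbit meets the sides of more than $2d$ of them. Indeed, fix $2d+1$ blocks. Whenever an orbit passes through their charts, record the $2d+1$ distances from the centers of the balls at which it does so. Orbits depend locally on $2d$ parameters. So these records fill a countable union of Lipschitz images of subsets of $\R^{2d}$, which is a null set in $\R^{2d+1}$. Choose the radii outside all these null sets.

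{\bf c)} We construct, by induction on $i$, finitely many disjoint blocks such that every orbit through $D_1\cup\dots\cup D_i$ meets the interior of one of them. Suppose that this has been done for $i-1$, and apply b). Let $D'\subset D_i$ be the compact set of points whose orbits miss the interiors of all the blocks.

Take $z\in D'$ and consider the segment over $z$ in the $i$th chart. It meets at most $2d$ blocks. Between two passages through a given block, an orbit runs through the $k-1$ other windows of the chart of that block. So by (\ref{span}) our segment meets at most two such passages. A passage has index less than $2\mu_0$, so it contains at most one window of our segment and meets at most three. Therefore at most $12d$ windows over $z$ meet the blocks, and at least $5^{2d}$ are free.

By compactness there is $\rho>0$ such that, for every $z\in D'$, at least $5^{2d}$ windows are free over the whole closed ball of radius $\rho$ about $z$. Take a maximal $\rho$-separated subset of $D'$. The open balls of radius $\rho$ about its points cover $D'$. By comparison of volumes, each of the closed balls meets fewer than $5^{2d}$ others. So we can assign a free window to each ball in turn, giving different windows to balls which meet. The resulting blocks complete the inductive step.

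{\bf d)} Enlarge the balls of all the blocks slightly, keeping the blocks disjoint. Apply Corollary \ref{box} in each enlarged block, with $C$ the original closed ball. The modifications are transparent, so every orbit enters the same blocks at the same points as before. Hence every orbit outside $\Gamma$ acquires a focusing segment, while nothing changes near $\Gamma$. By Proposition \ref{focus} the new hypersurface is positively curved. We made finitely many modifications, each arbitrarily $C^1$-small. $\Box$

\medskip
{\bf 5.2 Simply connected manifolds.}

\begin{theorem}\label{top}
If $M$ has a Morse function without critical points of index one, then $T^*M$ contains a positively curved convex hypersurface. This holds for every closed simply connected manifold of dimension at least five.
\end{theorem}

{\bf Proof.} A closed simply connected manifold of dimension at least five has such a Morse function $f$ \cite[Theorem 8.1]{Mi}. Take a Riemannian metric $g$ which is Euclidean in Morse charts
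$$
f={\rm const}+\tfrac12(|\eta|^2-|\xi|^2),\qquad \xi\in\R^j,\quad j\ne1 .
$$
By Theorem \ref{main} it suffices to show that the cosphere bundle of $e^{2nf}g$ satisfies (F) and (I) for large $n$.

Suppose not. Then for a sequence $n\to\infty$ there is a geodesic $\gamma_n$ which has no conjugate points or is closed of index zero. Parametrize it by the arc length of $g$, so that $\nabla_{\dot\gamma_n}\dot\gamma_n=n(\nabla f)^\perp$. We may assume that $f\circ\gamma_n$ attains its maximum at $0$. In the first case this uses the compactness of the set of unit vectors of geodesics without conjugate points. At the maximum,
$$
{\rm Hess}\,f(\dot\gamma_n,\dot\gamma_n)+n|\nabla f|^2\le0 .
$$
So $\gamma_n(0)$ lies within $O(n^{-1/2})$ of a critical point, which we may take to be fixed.

Dilate the Morse chart by $\sqrt n$. Up to a constant factor the metric becomes
$$
W\,(|d\xi|^2+|d\eta|^2),\qquad W=e^{|\eta|^2-|\xi|^2}.
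$$
A subsequence of the $\gamma_n$ converges to a geodesic $\gamma$ of this metric. It has infinite Euclidean length in both directions, and $W$ is bounded along it. By the Maupertuis principle it can be parametrized so that
$$
\ddot\xi=-W\xi,\qquad\ddot\eta=W\eta,\qquad|\dot\xi|^2+|\dot\eta|^2=W .
$$
The speed is bounded, so this parameter runs over $\R$.

We claim that $\eta\equiv0$. Otherwise $|\eta|$ is a nonconstant convex function with $|\eta|''\ge W|\eta|$. After reversing time if necessary, $|\eta|'\ge c>0$ for large $t$. Then $W\ge c^2$, and so $|\eta|'\to\infty$. This contradicts the bound on the speed.

Hence $j\ge1$, and so $j\ge2$. Since the force is central, $\gamma$ lies in a two-dimensional linear subspace of the $\xi$-space. This plane is totally geodesic and has Gaussian curvature $2e^{|\xi|^2}\ge2$. If the angular momentum of $\gamma$ is nonzero, then $|\xi|^2W$ is bounded away from zero. So $\gamma$ stays in a compact set, has infinite Riemannian length, and has conjugate points. If the angular momentum is zero, then $\gamma$ is a line. Its normal variations in the plane satisfy $\ddot\phi+W\phi=0$ on $\R$ with $W>0$, so again it has conjugate points.

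Thus a compact arc of $\gamma$ has positive index, and so do the corresponding arcs of $\gamma_n$ for large $n$. It follows that the $\gamma_n$ are closed of index zero, and that their dilated Euclidean lengths are bounded. They subconverge to a closed geodesic in the plane above. Its second variation is negative on the unit normal field in that plane. This contradicts the semicontinuity of the Morse index. $\Box$

\begin{corollary}
Let $M$ be orientable of even dimension at least six. Then $T^*M$ contains a positively curved convex hypersurface if and only if $M$ is simply connected.
\end{corollary}

{\bf Proof.} A shortest closed Finsler geodesic in a nontrivial free homotopy class has index zero, which Proposition \ref{nec} excludes. The converse is Theorem \ref{top}. $\Box$

\begin{ex}{\rm The connected sum of $k$ copies of $S^2\times S^2$ has a Morse function with indices $0$, $2$ and $4$ only. So Theorem \ref{top} applies to it. Its second Betti number is $2k$, and for $k\ge2$ it is not rationally elliptic. Hence neither Gromov's theorem nor Bott's conjecture extends to the reduced curvature. The $K3$ surface has a handle decomposition without $1$-handles \cite{HKK}. So it also carries a Hamiltonian with a positively curved level, although it is spin with $\hat A\ne0$ and has no Riemannian metric of positive scalar curvature.} $\Box$
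\end{ex}

\begin{thebibliography}{99}
\bibitem{Ag} A.~Agrachev, {\it Geometry of optimal control problems and Hamiltonian systems}, arXiv:math/0506197.
\bibitem{AC} A.~Agrachev, N.~Chtcherbakova, {\it Hamiltonian systems of negative curvature are hyperbolic}, arXiv:math/0411224.
\bibitem{ACZ} A.~Agrachev, N.~Chtcherbakova, I.~Zelenko, {\it On curvatures and focal points of dynamical Lagrangian distributions and their reductions by first integrals}, J. Dynam. Control Systems 11 (2005).
\bibitem{AG} A.~Agrachev, R.~Gamkrelidze, {\it Feedback-invariant optimal control theory and differential geometry, I. Regular extremals}, J. Dynam. Control Systems 3 (1997).
\bibitem{As} V.~Assenza, {\it Magnetic curvature and existence of a closed magnetic geodesic on low energy levels}, arXiv:2309.03159.
\bibitem{Asl} R.~Assouline, {\it Curvature-dimension for autonomous Lagrangians}, arXiv:2409.08001.
\bibitem{BC} C.~Bonatti, S.~Crovisier, {\it R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. 158 (2004).
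\bibitem{BH} S.~Brendle, P.-K.~Hung, {\it A metric on $S^2\times S^2$ with positive sectional curvature}, preprint, 2026.
\bibitem{Gr} M.~Gromov, {\it Curvature, diameter and Betti numbers}, Comment. Math. Helv. 56 (1981).
\bibitem{GFL} S.~Guo, E.~X.~Fang, J.~Lu, {\it A metric with positive sectional curvature on $S^3\times S^3$}, arXiv:2609.11980.
\bibitem{HKK} J.~Harer, A.~Kas, R.~Kirby, {\it Handlebody decompositions of complex surfaces}, Mem. Amer. Math. Soc. 62 (1986).
\bibitem{KW} L.~Kennard, W.~Wylie, {\it Positive weighted sectional curvature}, arXiv:1410.1558.
\bibitem{Lo} J.~Lohkamp, {\it Curvature $h$-principles}, Ann. of Math. 142 (1995).
\bibitem{Mi} J.~Milnor, {\it Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.
\bibitem{Na} J.~Nash, {\it $C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).
\bibitem{Oh} S.~Ohta, {\it On the curvature and heat flow on Hamiltonian systems}, Anal. Geom. Metr. Spaces 2 (2014).
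\bibitem{Ro} R.~C.~Robinson, {\it Generic properties of conservative systems}, Amer. J. Math. 92 (1970).
\bibitem{We} A.~Weinstein, {\it Neighborhood classification of isotropic embeddings}, J. Differential Geom. 16 (1981).
\bibitem{ZL} I.~Zelenko, C.~Li, {\it Differential geometry of curves in Lagrange Grassmannians with given Young diagram}, Differential Geom. Appl. 27 (2009).
\bibitem{Zi} W.~Ziller, {\it Examples of Riemannian manifolds with non-negative sectional curvature}, arXiv:math/0701389.
\end{thebibliography}

\end{document}
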